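\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\ball}{\mathrm B}
\newcommand{\Rpt}{\mathcal R_{\mathsf{pt}}}
\newcommand{\Rsup}{\mathcal R_{\mathsf{sup}}}

\title{The Minimax Rate in the Snake Model\\ for Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Sch\"otz's Snake model, a solution of $\dot u=f(u)$ is observed with noise at $n$ times with time step $\Delta$, and its trajectory comes within distance $\delta$ of every point of $[0,1]^d$. Let $f$ be H\"older smooth of order $\beta\ge1$, and let $\Delta$ be polynomially small in $n$. For $d\ge3$, we show that the minimax mean squared error for estimating $f$ in sup-norm is of order
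\[
\delta^{2\beta}+\bigl(\delta^{d-1}\Delta\log n\bigr)^{\frac{2\beta}{2(\beta+1)+d}}+(\Delta\log n)^{\beta}.
\]
At a point, the logarithm disappears from the second term but not from the third. Previously, the rate was known only when the first term dominates. The third term is new and shows that the known lower bound is not attainable in general. The upper bound holds for all $d\ge2$ and any number of solutions, and the estimator needs neither $\delta$ nor the initial conditions. For $d=2$, the formula is correct when one of the first two terms dominates, and we prove that it is false in general.
\end{abstract}

\noindent\textbf{Keywords:} Ordinary Differential Equations, Minimax Rate, Errors in Variables, Moment Matching

\tableofcontents

\section{Introduction}

Measurements of a dynamical system record its state, while the object of interest is often its law of motion. A basic model for this situation is
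\[
Y_i=u(i\Delta)+\varepsilon_i,\quad i=1,\dots,n,\qquad \dot u(t)=f(u(t)),
\]
with independent noise $\varepsilon_i$ and an unknown model function $f\colon\R^d\to\R^d$. In parametric families, $f$ can be estimated at the $\sqrt n$-rate \cite{Bru08,GK12}. In a nonparametric setting, \cite{Lah22} bounds the error of reconstructing $u$.

Rates for a $\beta$-smooth $f$ itself are due to Sch\"otz \cite{Sch26} (upper bounds) and Sch\"otz and Siebel \cite{SS24} (lower bounds). Their bounds match in the \emph{Stubble model} of many short solutions. In the \emph{Snake model}, a long trajectory comes within distance $\delta$ of each point of $[0,1]^d$. There, the lower and the upper bound for the squared sup-norm error are
\begin{equation}\label{eq:known}
\delta^{2\beta}+\bigl(\delta^{d-1}\Delta\log n\bigr)^{\frac{2\beta}{2(\beta+1)+d}}
\qquad\text{and}\qquad
\delta^{2\beta}+(\Delta\log n)^{\frac{2\beta}{2\beta+3}}.
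\end{equation}
The upper bound is for integer $\beta$. For $\beta\ge2$, it holds in probability and requires that the trajectory contain stable sets of interpolation nodes. The two bounds agree only if $\delta$ is at least of order $(\Delta\log n)^{1/(2\beta+3)}$. Section~5 of \cite{Sch26} asks for an optimal estimator for smaller $\delta$, that is, for trajectories that return close to their past. It also leaves open pointwise bounds without the logarithm.

Henneuse \cite{Hen25} finds nearly optimal rates for Lipschitz $f$ from many trajectories on a fixed time horizon. His estimator pools nearby trajectories, which it locates with the help of their observed initial values. For a single long trajectory no such labels exist: we do not know which observations come from the same part of the state space. We determine the cost of this uncertainty.

\subsection{Contributions}

\textbf{Upper bound.} For all $d\ge2$ and real $\beta\ge1$, we construct an estimator whose mean squared sup-norm error is at most of order
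\begin{equation}\label{eq:rate}
\delta^{2\beta}+\bigl(\delta^{d-1}\Delta\log n\bigr)^{\frac{2\beta}{2(\beta+1)+d}}+(\Delta\log n)^{\beta},
\end{equation}
see Theorem~\ref{thm:upper}. At a point, the same holds without the logarithm in the second term. The only geometric assumption is that the trajectories come within distance $\delta$ of each point.

\medskip\noindent\textbf{Lower bound.} For $d\ge3$ and polynomially small $\Delta$, both bounds are sharp, including the logarithms (Theorem~\ref{thm:lower} and Corollary~\ref{cor:minimax}). This holds for one solution with known initial condition and, up to a constant factor, for every duration $T=n\Delta$ that allows the cube to be covered.

\medskip\noindent\textbf{The plane.} For $d=2$, the first two terms of \eqref{eq:rate} are still necessary, and so is the third up to logarithms if $T$ is large. However, \eqref{eq:rate} is not the minimax rate: in a certain regime, one can achieve $(\Delta/\log n)^\beta$ (Theorem~\ref{thm:plane}). Thus the restriction to $d\ge3$ cannot be removed. We do not determine the planar rate in all regimes.

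\medskip\noindent\textbf{Methods.} The estimator groups observations by a moving average and treats each group like a small Stubble experiment of \cite{Sch26}. Grouping by windows of observations appears in the denoising of chaotic orbits \cite{Lal99,LN06}. We also use products of replicates to estimate moments, as in polynomial errors-in-variables models \cite{HNIP91}, and local polynomial reproduction \cite[Chapter~3]{Wen05}. The first two terms of the lower bound are those of \cite{SS24}; we derive them again to cover the full parameter range with one solution. For the third term, we steer the solution by contracting, perturbing and expanding, in the spirit of the small horseshoes of finitely smooth dynamics \cite{Mis73}, and we apply moment matching \cite{LNS99,WBCL08}. The planar estimator combines deconvolution kernels \cite{FT93} with the Jordan curve argument of Poincar\'e--Bendixson theory \cite{Har02}.

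\subsection{Overview}

Section~\ref{sec:prelim} describes the model. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and the lower bound, and section~\ref{sec:plane} treats the plane. Section~\ref{sec:ext} discusses extensions and open cases. The appendix provides lemmas on polynomial reproduction, moment matching and planar flows.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ordinary Differential Equations}

\begin{notation}\mbox{}
\begin{enumerate}
\item We write $|\cdot|$ for the Euclidean norm, $\ball(x,r)$ for closed balls, and $e_k$ for the standard unit vectors.
\item For $\gamma\ge1$ and $k=\lceil\gamma\rceil-1$, let $\|g\|_\gamma$ be the maximum of the sup-norms of $g,Dg,\dots,D^kg$ and the $(\gamma-k)$-H\"older constant of $D^kg$.
\item Fix an integer $d\ge2$ and reals $\beta\ge1$ and $L,\sigma>0$. Set $\F:=\{f\colon\R^d\to\R^d\mid\|f\|_\beta\le L\}$ and $\ell:=\lfloor\beta\rfloor$. Let $\psi(y):=(y^\alpha)_\alpha$ be the vector of all monomials in $y\in\R^d$ of degree at most $\ell$.
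\item Constants $c,C>0$ may change from line to line. They depend only on $d,\beta,L,\sigma$ and, from section~\ref{sec:lower} on, on the number $\kappa$ introduced there. The same applies to $O(\cdot)$ and $\asymp$.
\end{enumerate}
\end{notation}

Every $f\in\F$ is bounded by $L$ and $L$-Lipschitz. Let $u=U(f,x,\cdot)$ solve $\dot u=f(u)$, $u(0)=x$. We use three standard consequences of the chain rule and Gr\"onwall's inequality.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\|\dot u\|_\beta\le C$. So on an interval of length $h$, there is a polynomial $P$ of degree at most $\ell+1$ with $|u-P|\le Ch^{\beta+1}$ and $|\dot u-\dot P|\le Ch^\beta$.
\item\label{F2} Let $\tau:=1/(4\max(1,L))$. Any average $\Phi$ of maps $U(f,\cdot,t)$ with $|t|\le\tau$ satisfies $|\Phi(y)-y|\le\frac14$ and, since $e^{1/4}-1\le\frac12$,
\[
\tfrac12|y-y'|\le|\Phi(y)-\Phi(y')|\le\tfrac32|y-y'|.
\]
\item\label{F3} $|\dot u(t')-\dot u(t)|\le(e^{L|t'-t|}-1)\,|\dot u(t)|$.
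\end{enumerate}

\subsection{Formal Description of the Model}\label{sec:model}

Let $f\in\F$. For $j=1,\dots,m$, let $x_j\in\R^d$ and $T_j\ge1$. We observe
\[
Y_{j,i}=U(f,x_j,t_{j,i})+\varepsilon_{j,i}
\]
at known times $t_{j,i}\in[0,T_j]$. The total number of observations is $n\ge3$. The $x_j$ need not be known. Let $\delta,\Delta\in(0,1]$.

\begin{assumption}\mbox{}
\begin{itemize}
\item \textsc{Times}: Each closed subinterval of $[0,T_j]$ of length $\Delta$ contains some $t_{j,i}$.
\item \textsc{Cover}: Each point of $[0,1]^d$ is within distance $\delta$ of $\bigcup_jU(f,x_j,[0,T_j])$.
\item \textsc{SubGaussian}: The $\varepsilon_{j,i}$ are independent, and each of their components $\xi$ is centered and sub-Gaussian with variance parameter $\sigma^2$, i.e., $\E e^{t\xi}\le e^{\sigma^2t^2/2}$ for all $t\in\R$.
\end{itemize}
\end{assumption}

For $\lambda\in\{1,\log n\}$, we abbreviate
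\[
\Gamma_\lambda:=\delta^{2\beta}+\bigl(\lambda\delta^{d-1}\Delta\bigr)^{\frac{2\beta}{2(\beta+1)+d}}.
\]

\section{Upper Bound and Pooling of Observations}\label{sec:upper}

A moving average over a time window of constant length is a biased estimate of the state. By \ref{F2}, however, it estimates a bi-Lipschitz function of the state, and it does so with error $\sqrt{\Delta\log n}$. This suffices to decide which states are close to each other. Their location is estimated afterwards, from the pooled observations.

\subsection{Estimator}\label{sec:esti}

The estimator depends on $\lambda\in\{1,\log n\}$ and on constants $C_0,A,B$ that are fixed in the proof. Set
\[
\rho:=C_0\sqrt{\Delta\log n},\qquad \Delta':=2(\ell+2)^2\Delta.
\]
If $\rho>1$, set $\hat f:=0$. Otherwise $\Delta\le\rho/C_0^2$. So, by taking $C_0$ large, we may assume that $\Delta'$ and $\Delta'/\rho$ are smaller than any given constant.

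\medskip\noindent\textbf{Replicates.} Cut each $[0,T_j]$ into consecutive blocks of length $\Delta'$ and discard the remainder. We index the blocks of all solutions by $i$, and $i+k$ is the block $k$ places later on the same solution. Let $s_i$ be the left endpoint of block $i$, and $u_i$ the state at that time. Choose one observation from each interval $[s_i+2k\Delta,s_i+(2k+1)\Delta]$, $0\le k<(\ell+2)^2$, and split these into $\ell+2$ sets of equal size. Interpolate each set by a polynomial of degree at most $\ell+1$ and evaluate it at $s_i$. The interpolation weights are bounded. By \ref{F1}, we obtain
\begin{equation}\label{eq:rep}
X_i^k=u_i+O(\Delta^{\beta+1})+\xi_i^k,\qquad k=0,\dots,\ell+1.
\end{equation}
Here the $O$-term is deterministic, and the $\xi_i^k$ are independent with centered sub-Gaussian components of variance parameter $C$.

\medskip\noindent\textbf{Groups.} Let $\varsigma_i:=1$ if $s_i$ is in the first half of its interval $[0,T_j]$, and $\varsigma_i:=-1$ otherwise. Then block $i+\varsigma_ik$ exists whenever $0\le k\Delta'\le\frac14$. With $q:=\lfloor\tau/\Delta'\rfloor$, set
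\[
Z_i:=\frac1q\sum_{k=1}^qX^0_{i+\varsigma_ik}.
\]
A \emph{scale} is a number $\eta\le1$ in $\{\rho,2\rho,4\rho,\dots\}$. A \emph{group} at scale $\eta$ is a set $I=\{i\mid\varsigma_i=\varsigma,\ Z_i\in\mathcal Q\}$, where $\varsigma\in\{\pm1\}$ and $\mathcal Q$ is a half-open cube of the grid $\eta\Z^d$ that meets $[-3,4]^d$, provided that
\begin{equation}\label{eq:large}
\#I\ge\lambda\eta^{-2(\beta+1)}.
\end{equation}
There are at most $C\eta^{-d}$ groups at scale $\eta$. We regard the scale as part of the group.

\medskip\noindent\textbf{Pooled averages.} Let $I$ be a group at scale $\eta$, and let $\nu_I$ be the empirical distribution of $(u_i)_{i\in I}$. We estimate $\Psi_I:=\int\psi\,\mathrm d\nu_I$ and $F_I:=\int f\,\mathrm d\nu_I$. The entry of $\hat\Psi_I$ for the monomial $y_{a_1}\cdots y_{a_k}$, $0\le k\le\ell$, is
\[
\frac1{\#I}\sum_{i\in I}(X_i^1)_{a_1}\cdots(X_i^k)_{a_k}.
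\]
Let $\hat y_I\in\R^d$ consist of the entries of degree one. Set $k_\eta:=\lceil\eta/(8(\ell+2)\Delta')\rceil$. Let $\hat F_I$ be the average over $i\in I$ of the derivative at $0$ of the polynomial that interpolates
\[
\bigl(\varsigma_i\,l\,k_\eta\Delta',\ X^{\ell+1}_{i+\varsigma_ilk_\eta}\bigr),\qquad l=0,\dots,\ell+1.
\]

\noindent\textbf{Weights.} A scale $\eta$ is \emph{feasible} at $x$ if there are real weights $w_I$, indexed by the groups at scale $\eta$ with $|\hat y_I-x|\le A\eta$, such that
\begin{equation}\label{eq:weights}
\sum_Iw_I\hat\Psi_I=\psi(x),\qquad\sum_I|w_I|\le B.
\end{equation}
Take the smallest feasible scale and the weights of least Euclidean norm. Define $\hat f(x)$ as the projection of $\sum_Iw_I\hat F_I$ onto $\ball(0,L)$. If no scale is feasible, set $\hat f(x):=0$.

\subsection{Result}

\begin{theorem}\label{thm:upper}
In the model of section~\ref{sec:model}, assume \textsc{Times}, \textsc{Cover} and \textsc{SubGaussian}. There are $C_0,A,B,C$, depending only on $d,\beta,L,\sigma$, such that the estimator of section~\ref{sec:esti} has the following properties.
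\begin{enumerate}
\item If $\lambda=1$, then
$\displaystyle\sup_{x\in[0,1]^d}\E|\hat f(x)-f(x)|^2\le C\bigl(\Gamma_1+(\Delta\log n)^\beta\bigr)$.
\item If $\lambda=\log n$, then
$\displaystyle\E\sup_{x\in[0,1]^d}|\hat f(x)-f(x)|^2\le C\bigl(\Gamma_{\log n}+(\Delta\log n)^\beta\bigr)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The second term of $\Gamma_{\log n}$ is a weighted geometric mean of the two terms of the upper bound in \eqref{eq:known}. So if $\Delta\log n\to0$, part (ii) is never of larger order than that bound. It is of smaller order whenever $\delta=o((\Delta\log n)^{1/(2\beta+3)})$.
\end{remark}

Substituting $\Delta=T/n$ gives the next corollary. In \cite{Sch26}, its rate is obtained only at the lower end of the range of $T$.

\begin{corollary}
Use the assumptions of Theorem~\ref{thm:upper}(ii) with one solution of duration $T=n\Delta$. Assume $\delta^{d-1}=O(1/T)$ and
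\[
c\Bigl(\frac n{\log n}\Bigr)^{\frac{d-1}{2(\beta+1)+d}}\le T\le C\Bigl(\frac n{\log n}\Bigr)^{\frac{2\beta+d}{2(\beta+1)+d}}.
\]
Then $\E\sup_{x\in[0,1]^d}|\hat f(x)-f(x)|^2=O\bigl((n/\log n)^{-\frac{2\beta}{2(\beta+1)+d}}\bigr)$.
\end{corollary}

\subsection{Proof}

Set $\Phi_\pm(y):=q^{-1}\sum_{k=1}^qU(f,y,\pm k\Delta')$. Let $\Omega_0$ be the event that $|Z_i-\Phi_{\varsigma_i}(u_i)|\le\rho$ for all $i$. There are at most $n$ blocks, $q\asymp1/\Delta$, and $n\ge c/\Delta$. So \eqref{eq:rep} and a union bound give, for large $C_0$,
\begin{equation}\label{eq:omega0}
\Pr(\Omega_0^{\mathsf c})\le n^{-\beta}\le C\rho^{2\beta}.
\end{equation}
Set $C_1:=2\sqrt d+5$.

\begin{lemma}\label{lem:groups}
There is a constant $C_2$ such that the following holds on $\Omega_0$.
\begin{enumerate}
\item The states of a group at scale $\eta$ lie in $\ball(0,C)$ and have diameter at most $(C_1-1)\eta$.
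\item For each scale $\eta\ge C_2\Gamma_\lambda^{1/(2\beta)}$ and each $y\in[0,1]^d$, some group at scale $\eta$ has all its states in $\ball(y,C_1\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within a group, the points $\Phi_\varsigma(u_i)$ are bounded and at most $(\sqrt d+2)\eta$ apart. So (i) follows from \ref{F2}.

For (ii), choose at least $c(\eta/\delta)^d$ points of $\ball(y,\eta/4)\cap[0,1]^d$ with mutual distances greater than $4\delta$. The balls of radius $2\delta$ around them are disjoint and lie in $\ball(y,\eta/2)$. By \textsc{Cover}, $|f|\le L$ and $T_j\ge1$, the solutions spend time at least $c\delta$ in each of these balls. Every time is within $2\Delta'$ of some $s_i$ on the same solution, and $2L\Delta'\le\eta/2$. Hence at least $c\eta^d/(\delta^{d-1}\Delta)$ blocks have $u_i\in\ball(y,\eta)$. By \ref{F2}, their $Z_i$ lie in $[-3,4]^d$ and in at most $C$ grid cubes. So one pair $(\varsigma,\mathcal Q)$ receives a fixed proportion of these blocks. For large $C_2$, it satisfies \eqref{eq:large}. Now apply (i).
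\end{proof}

Let $\Xi$ be the maximum of $\eta^{-\beta-1/2}|\hat\Psi_I-\Psi_I|$ over all scales $\eta$ and all groups $I$ at scale $\eta$, with $\Xi:=0$ if there are no groups.

\begin{lemma}\label{lem:pooled}\mbox{}
\begin{enumerate}
\item For every $p\ge1$, we have $\E[\Xi^p\mathbf 1_{\Omega_0}]\le C(p)$.
\item For a group $I$ at scale $\eta$, we have $\hat F_I=F_I+O(\eta^\beta)+\zeta_I$. Given all $X_i^k$ with $k\le\ell$, the components of $\zeta_I$ are centered and sub-Gaussian with variance parameter $C\eta^{2\beta}/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition on the $X_i^0$, which determine $\Omega_0$ and the groups. On $\Omega_0$, the summands of $\hat\Psi_I$ are independent, have bounded moments of every order, and have means $\psi(u_i)+O(\Delta^{\beta+1})$. By the Marcinkiewicz--Zygmund inequality and \eqref{eq:large}, the $L^p$-norm of $\hat\Psi_I-\Psi_I$ is at most $C(p)((\#I)^{-1/2}+\Delta^{\beta+1})\le C(p)\eta^{\beta+1}$. So the $p$-th moment of $\Xi$ is at most $C(p)\sum_\eta\eta^{p/2-d}$. This is bounded for $p>2d$, which suffices.

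(ii) The interpolation nodes have spacing $k_\eta\Delta'\asymp\eta$. So \ref{F1} and \eqref{eq:rep} bound the bias by $C(\eta^\beta+\Delta^{\beta+1}/\eta)\le C\eta^\beta$. The noise $\zeta_I$ is a linear combination, with coefficients $O(1/\eta)$, of $\ell+2$ averages. Each is an average of $\#I$ distinct variables $\xi_i^{\ell+1}$. So the variance parameter is at most $C/(\eta^2\#I)$, and \eqref{eq:large} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $A_0,B,c_0$ from Lemma~\ref{lem:reproduce}(ii) for the constant $C_1$, and set $A:=\ell A_0+C_1+1$. Let $\eta_*$ be the smallest element of $\{\rho,2\rho,4\rho,\dots\}$ that is at least $C_2\Gamma_\lambda^{1/(2\beta)}$. We have to bound the risks by $C\eta_*^{2\beta}$. As $|\hat f-f|\le2L$, we may assume $\eta_*\le c_0$.

Let $\Omega_1:=\Omega_0\cap\{\Xi\le c_0\eta_*^{-1/2}\}$. By \eqref{eq:omega0} and Lemma~\ref{lem:pooled}(i) with $p=4\beta$, we have $\Pr(\Omega_1^{\mathsf c})\le C\eta_*^{2\beta}$. So it suffices to bound the error on $\Omega_1$.

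Let $x\in[0,1]^d$. On $\Omega_1$, all groups at scale $\eta_*$ satisfy $|\hat\Psi_I-\Psi_I|\le c_0\eta_*^\beta\le c_0\eta_*^\ell$. Apply Lemma~\ref{lem:groups}(ii) to each of the nodes $y_\alpha$ of Lemma~\ref{lem:reproduce}(ii). The resulting groups have $|\hat y_I-x|\le A\eta_*$ and admit weights with \eqref{eq:weights}. So $\eta_*$ is feasible at $x$, and the estimator uses a scale $\eta\le\eta_*$.

By Lemma~\ref{lem:groups}(i), the states of every group that it uses lie within $C(1+\Xi)\eta$ of $x$. The projection does not increase the error. So Lemmas~\ref{lem:reproduce}(i) and~\ref{lem:pooled}(ii) give, for all $x\in[0,1]^d$,
\[
|\hat f(x)-f(x)|\le C(1+\Xi)^\beta\eta_*^\beta+\sum_I|w_I|\,|\zeta_I|.
\]
By Lemma~\ref{lem:pooled}(i), the first term has second moment at most $C\eta_*^{2\beta}$ on $\Omega_1$.

For the second term, condition on all $X_i^k$ with $k\le\ell$. These determine $\Omega_1$ and the weights. For fixed $x$, Minkowski's inequality bounds its second moment by $CB^2\eta_*^{2\beta}$, which proves (i). Uniformly in $x$, the term is at most $B\max_I|\zeta_I|$, where $I$ runs over the groups at scales up to $\eta_*$. There are at most $C\rho^{-d}\le Cn^{d/2}$ of them. So the second moment of the maximum is at most $C\eta_*^{2\beta}\log(n)/\lambda$, which proves (ii).
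\end{proof}

\section{Lower Bound and Hidden Parts of the Trajectory}\label{sec:lower}

\textsc{Cover} bounds the density of the trajectory from below, but not from above. We show that the visits to a region of width $c\sqrt{\Delta\log n}$ can be hidden among the noisy observations of far more frequent visits next to it.

\subsection{Model}\label{sec:lowermodel}

We restrict the model of section~\ref{sec:model}. Let $m=1$, $x_1=0$, $t_i=i\Delta$ for $i=1,\dots,n$, and $T=n\Delta$. Let the noise have the known distribution $\mathcal N(0,\sigma^2I_d)$. Let $\F(T,\delta)$ be the set of all $f\in\F$ that fulfill \textsc{Cover}. The minimax risks are
\begin{align*}
\Rpt&:=\inf_{\hat f}\sup_{f\in\F(T,\delta)}\ \sup_{x\in[0,1]^d}\E_f|\hat f(x)-f(x)|^2,\\
\Rsup&:=\inf_{\hat f}\sup_{f\in\F(T,\delta)}\E_f\sup_{x\in[0,1]^d}|\hat f(x)-f(x)|^2\ \ge\ \Rpt.
\end{align*}

\begin{assumption}\mbox{}
\begin{itemize}
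\item \textsc{Step}: $\Delta\le n^{-\kappa}$ for a fixed $\kappa>0$.
\item \textsc{Length}: $T\ge C\delta^{-(d-1)}$ for a large enough constant $C$.
\end{itemize}
\end{assumption}

For small $\delta$, a volume comparison shows that $\F(T,\delta)$ is empty unless $T\ge c\delta^{-(d-1)}$. So \textsc{Length} is necessary up to the constant. We discuss \textsc{Step} in section~\ref{sec:ext}. From now on, $n$ is larger than a constant.

\subsection{Result}

\begin{theorem}\label{thm:lower}
In the model of section~\ref{sec:lowermodel}, assume \textsc{Step} and \textsc{Length}.
\begin{enumerate}
\item If $d\ge2$, then $\Rpt\ge c\,\Gamma_1$ and $\Rsup\ge c\,\Gamma_{\log n}$.
\item If $d\ge3$, then $\Rpt\ge c\,(\Delta\log n)^\beta$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:upper}, this determines the rates.

\begin{corollary}\label{cor:minimax}
Let $d\ge3$ and $\beta\ge1$. Assume \textsc{Step} and \textsc{Length}. Then
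\begin{align*}
\Rpt&\asymp\delta^{2\beta}+\bigl(\delta^{d-1}\Delta\bigr)^{\frac{2\beta}{2(\beta+1)+d}}+(\Delta\log n)^\beta,\\
\Rsup&\asymp\delta^{2\beta}+\bigl(\delta^{d-1}\Delta\log n\bigr)^{\frac{2\beta}{2(\beta+1)+d}}+(\Delta\log n)^\beta.
\end{align*}
\end{corollary}

\begin{remark}\mbox{}
\begin{enumerate}
\item For $d\ge3$, the lower bound in \eqref{eq:known} is sharp if and only if $\delta^{d-1}$ is at least of order $(\Delta\log n)^{\beta+d/2}$. For $d=2$, this condition is sufficient.
\item All model functions in the proof are infinitely differentiable. So the corollary also holds for the classes of $\beta$-times differentiable functions used in \cite{Sch26}.
\end{enumerate}
\end{remark}

\subsection{Proof}

Fix an even smooth function $\chi\colon\R\to[0,1]$ with support in $(-\frac12,\frac12)$ and $\chi=1$ on $[-\frac14,\frac14]$. Fix a smooth $b\ge0$ with support in $(1,2)$ and integral $1$.

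\subsubsection{Reductions}\label{sec:reductions}

\textbf{Scaling.} We have $U(af,0,t)=U(f,0,at)$ for $a\in(0,1]$. Replacing $\Delta$ by $a\Delta$ preserves \textsc{Step} and otherwise changes only constants. So it suffices to construct model functions whose norms $\|f\|_\beta$ are bounded by a constant that does not depend on $L$.

\medskip\noindent\textbf{Testing.} Suppose that two priors each give mass $1-o(1)$ to $\F(T,\delta)$, and that the induced laws of the data are at most $\frac12$ apart in total variation. Suppose that, for some $x_*\in[0,1]^d$, the value $f(x_*)$ is deterministic under each prior, and that the two values have distance $D$. The test that selects the value closer to $\hat f(x_*)$ errs with probability at least $\frac14$ under one of the priors. Hence $\Rpt\ge cD^2$.

\medskip\noindent\textbf{Deformation.} Let $\Theta\colon\R^d\to\R^d$ be smooth, with compact support in $(0,1)^d$ and $\|\Theta\|_{\beta+1}\le\frac12$. Then $H:=\mathrm{id}+\Theta$ is a $\frac32$-Lipschitz diffeomorphism that fixes $0$ and maps $[0,1]^d$ onto itself. Set $f^\Theta:=(DH\,f)\circ H^{-1}$. By the chain rule, $\|f^\Theta\|_\beta\le C\|f\|_\beta$ with $C$ depending only on $d,\beta$, and
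\begin{equation}\label{eq:deform}
U(f^\Theta,0,t)=H(U(f,0,t)),\qquad f^\Theta(x)=f(x)+D\Theta(x)f(x)\ \text{ if }\Theta(x)=0.
\end{equation}
If $f$ fulfills \textsc{Cover} with $\delta/2$, then $f^\Theta$ fulfills it with $\delta$.

\subsubsection{A Covering Solution}\label{sec:covering}

Let $\T:=\R/12\Z$ and $\mathcal M:=\T^{d-1}\times[-3,3]$, with coordinates $(\theta_1,\dots,\theta_{d-1},z)$. Write $s:=\theta_1$ and, if $d\ge3$, $p:=\theta_{d-1}$. There is a smooth embedding $E\colon\mathcal M\to\R^d$ with
\begin{equation}\label{eq:embed}
E(\theta,z)=(\theta,z)\ \text{ if }\theta\in[0,2]^{d-1},\qquad
\frac{\partial E}{\partial\theta_{d-1}}=e_{d-1}\ \text{ if }\theta_{d-1}\in[0,2].
\end{equation}
Indeed, take a thin tubular neighborhood of a simple closed smooth plane curve that contains $[0,2]\times\{0\}$, and stretch the second coordinate. For any $R>0$, this gives an embedding $E_R\colon\T\times[-R,R]\to\R^2$ that is the identity on $[0,2]\times[-R,R]$. Start from $z\in\R^1$. For $k=1,\dots,d-1$, replace the current last coordinate $y$ by the pair $E_R(\theta_k,y)$, each time with $R$ large enough. The result satisfies \eqref{eq:embed}. We identify $\mathcal M$ with its image.

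Let $Q$ be the smallest even integer with $Q\ge24\sqrt d/\delta$. Set
\[
J:=Q^{d-1},\qquad\omega:=\bigl(0,\ 12Q^{-(d-2)},\dots,12Q^{-1},\ J^{-1}\bigr)\in\R^d,
\]
which means $\omega=(0,J^{-1})$ if $d=2$. For $s\in[0,12]$, set
\[
v(s,z):=z+\bigl(\cos(\pi s/6)+\tfrac12\bigr)^2,\qquad a(s):=\chi(s-8)-\chi(s-4).
\]
Let $\varphi\colon\T\to\R$ be smooth with $\varphi(p)=p$ on $[0,2]$. In the coordinates of $\mathcal M$, define
\begin{equation}\label{eq:f0}
f_0:=v(s,z)\bigl(e_1+b(s)\omega\bigr)+a(s)\varphi(p)e_{d-1},
\end{equation}
without the last term if $d=2$. Multiply this by a fixed nonnegative cutoff in $z$ that equals $1$ on $[0,2]$ and has support in $(-1,3)$, and extend it by zero to $\R^d$. Each derivative of $f_0$ is bounded uniformly in $Q$. On $[0,1]^d$, we have $f_0=ve_1$ with $v\ge1$.

For $j=0,\dots,J$, \emph{pass} $j$ is the time interval in which the coordinate $s$ of the solution started at $0$ runs through $[0,1]$ for the $(j+1)$-th time. Denote its starting time by $t_j^\circ$.

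\begin{lemma}\label{lem:covering}
During pass $j$, the state is $se_1+j\omega$ in the coordinates of $\mathcal M$. Outside the passes, it is not in $[0,1]^d$. Pass $J$ ends before time $CJ$, and each point of $[0,1]^d$ is within $\delta/2$ of a pass.
\end{lemma}

\begin{proof}
While $s$ crosses $(1,2)$, the other coordinates advance by $\omega$. In particular, $z$ and $v$ are positive from the first such crossing on. While $s$ crosses $(3,9)$, the coordinate $z$ is constant, and $p$ follows the flow of $\varphi$ for the total time $\int_3^9a(s)/v(s,z)\,\mathrm ds$. This is zero by the symmetry $s\mapsto12-s$. After pass $J$, the coordinate $z$ becomes and remains larger than $1$. This proves the first two claims.

The function $v(\cdot,0)$ has only the two double zeros $4$ and $8$. So the revolution that leads to pass $j\ge1$ takes time at most $C\sqrt{J/j}$, and these times sum to at most $CJ$.

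Divide each factor of $\T^{d-2}\times[0,1)$ into $Q$ equal half-open intervals. The cell that contains the last $d-1$ coordinates of $j\omega$ is indexed by the digits of $j$ in base $Q$. So each cell is visited by exactly one pass $j<J$. In the cells that meet $[0,1]^{d-1}$, all angles are in $[0,2]$. By \eqref{eq:embed}, each point of the cube is within $12\sqrt d/Q\le\delta/2$ of a pass.
\end{proof}

By \textsc{Length}, all passes end before time $T$, and $J\le n$.

\subsubsection{The First Two Terms}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Divide $[0,1]^d$ into $N^d$ cubes of side $h=1/N$ with centers $y_1,\dots,y_{N^d}$. Set $\phi(x):=x_1\prod_{l=1}^d\chi(x_l)$ and
\[
\Theta_k(x):=c\,h^{\beta+1}\phi\bigl((x-y_k)/h\bigr)e_1,\qquad f_k:=f_0^{\Theta_k}.
\]
By \eqref{eq:deform}, $|f_k(y_k)-f_l(y_k)|\ge ch^\beta$ for all $l\ne k$, including $l=0$. Let $P_k$ be the law of the data under $f_k$.

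Each pass meets the interior of at most $N$ cubes. If $N=Q+2$, then $(J+1)N<N^d$, so $P_k=P_0$ for some $k\ge1$. Hence $\Rpt\ge c\delta^{2\beta}$.

Each pass lasts at most one time unit. So at most $C/(\delta^{d-1}\Delta)$ observed states lie in $[0,1]^d$. For any $N$, it follows that
\[
\frac1{N^d}\sum_{k\ge1}\mathrm{KL}(P_k,P_0)=\frac{h^d}{2\sigma^2}\sum_{k,i}\bigl|\Theta_k(U(f_0,0,t_i))\bigr|^2\le\frac{Ch^{2(\beta+1)+d}}{\delta^{d-1}\Delta}.
\]
Take $N:=\lceil C'(\lambda\delta^{d-1}\Delta)^{-1/(2(\beta+1)+d)}\rceil$. For a large constant $C'$, the right-hand side is an arbitrarily small multiple of $\lambda$. If $\lambda=1$, some $P_k$, $k\ge1$, is within $\frac12$ of $P_0$ in total variation by Pinsker's inequality. So $\Rpt\ge ch^{2\beta}$. If $\lambda=\log n$, then \textsc{Step} gives $\log N\ge c\log n$, so the average divergence is at most $\frac1{16}\log N^d$. Then $\Rsup\ge ch^{2\beta}$ by the Fano-type bound \cite[Theorem~2.5]{Tsy09}.
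\end{proof}

\subsubsection{The Third Term}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Set $M:=\lceil15/\kappa\rceil$ and $K:=\lceil c_1\log n\rceil$. For $\iota\in\{0,1\}$, take $G_\iota$ and $\mu_\iota$ from Lemma~\ref{lem:mask}. Choose $c_1$ so small that $\mu_\iota\ge n^{-\kappa/6}\,\mathrm{Leb}$ on $[0,1]$. Set
\[
r:=c_3\sqrt{\Delta\log n}\le n^{-\kappa/3},
\]
with a small constant $c_3$ that is chosen last. By part (i), we may assume $\delta\le r$. Then $1/Q\le r$.

\medskip\noindent\textbf{Steering the solution.} Let $J_0$ be the smallest multiple of $Q$ with $J_0\ge rJ$. As $d\ge3$, we have $J_0/J\le2r$. Let $p_0,\dots,p_{J_0}\in[0,1]$ be arbitrary with $p_0=p_{J_0}=0$. We change $f_0$ outside $[0,1]^d$ so that $p=p_j$ during pass $j$.

Consider the revolution that leads to pass $j$, where $1\le j\le J_0$. For $p\in[0,2]$, the last term of \eqref{eq:f0} is linear in $p$. It multiplies $p$ by $\Lambda_j$ near $s=4$ and by $\Lambda_j^{-1}$ near $s=8$, where
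\[
\Lambda_j:=\exp\Bigl(-\int\frac{\chi(s-4)}{v(s,j/J)}\,\mathrm ds\Bigr)\le\exp\Bigl(-\frac14\sqrt{J/j}\Bigr)\le\Lambda:=\exp(-cn^{\kappa/6}).
\]
Here we used $v(s,z)\le2z$ for $|s-4|\le\sqrt z/4$. Add to $f_0$ the field
\[
v(s,z)\,b(s-4)\sum_{j=1}^{J_0}\Lambda_j\Bigl(p_j-p_{j-1}-\frac{12}Q\Bigr)\chi(Jz-j)\,e_{d-1}.
\]
Its norm $\|\cdot\|_\beta$ is at most $Cn^{\lceil\beta\rceil}\Lambda=o(1)$. In the revolution under consideration, $p$ now takes the successive values
\[
p_{j-1},\qquad p_{j-1}+12/Q,\qquad\Lambda_j(p_{j-1}+12/Q),\qquad\Lambda_jp_j,\qquad p_j,
\]
and is monotone in between. So it stays in $[0,2]$. The other coordinates are the same functions of time as before. From pass $J_0$ on, so is $p$, because $Q$ divides $J_0$. Call the new model function $f_{\mathbf p}$.

\medskip\noindent\textbf{The priors.} For even $j<J_0$, let $p_j$ be the fractional part of $j/Q$ if this is at least $r$, and $p_j:=0$ otherwise. For odd $j<J_0$, let the $p_j/r$ be independent with law $\mu_\iota$. Prior $\iota$ is the law of $f_{\mathbf p}^{\Theta_\iota}$, where
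\[
\Theta_\iota(x):=c\,r^{\beta+1}\,G_\iota\Bigl(\frac{x_{d-1}}r\Bigr)\Bigl(\frac{x_1}r-\frac12\Bigr)\prod_{l\ne d-1}\chi\Bigl(\frac{x_l}r-\frac12\Bigr)\,e_1 .
\]
This function has support in $(0,r)^d$, and $\|\Theta_\iota\|_{\beta+1}\le\frac12$ for small $c$. Let $x_*$ have coordinate $d-1$ equal to $r/4$ and all other coordinates equal to $r/2$. By \eqref{eq:deform}, the value at $x_*$ is deterministic under each prior, and the two values differ by at least $cr^\beta$.

\medskip\noindent\textbf{Covering.} Split the passes $j<J_0$ into runs of $Q$ consecutive passes. In the coordinates other than $s$ and $p$, each run corresponds to one cell in the proof of Lemma~\ref{lem:covering}. So $f_{\mathbf p}$ fulfills \textsc{Cover} with $\delta/2$ if, in each run, the $p_j$ come within $2/Q$ of every point of $[0,1]$. The even $j$ take care of $[r,1]$. Cover $[0,r]$ by at most $Q$ subintervals of length $1/Q$. A given one is missed by all odd $j$ of a run with probability at most
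\[
\bigl(1-n^{-\kappa/6}/(Qr)\bigr)^{Q/2}\le\exp(-n^{\kappa/6}/2).
\]
There are at most $n$ pairs of a run and a subinterval. So \textsc{Cover} holds with probability $1-o(1)$ under both priors.

\medskip\noindent\textbf{The law of the data.} Before pass $J_0$, we have $p\in[0,2\Lambda]$ whenever $s\in[5,6]$. Replace $p$ by $0$ in the means of these observations. By \eqref{eq:embed}, this moves the vector of all means by at most $2\sqrt n\Lambda$. So it changes the laws of the data by $o(1)$ in total variation.

For $1\le j<J_0$, let $W_j$ be the time interval between the two visits of $s$ to $[5,6]$ that surround pass $j$. These intervals are deterministic. Outside them, the modified means depend on neither $\mathbf p$ nor $\iota$, since pass $0$ and the passes $j\ge J_0$ miss $(0,r)^d$. On $W_j$, the coordinate $p$ equals $p_jg_j(t)$ plus a deterministic function, where
\[
g_j(t):=\exp\Bigl(\int_{t_j^\circ}^ta(s(t'))\,\mathrm dt'\Bigr)\le Ce^{-|t-t_j^\circ|}.
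\]
The bound holds because, within $W_j$, we have $a\ge0$ before $t_j^\circ$ and $a\le0$ afterwards, and $|a|=1$ except during a bounded total time. Indeed, $v\ge c$ wherever $|a|<1$.

By \eqref{eq:deform} and \eqref{eq:embed}, the vector of the means of the observations in $W_j$ is therefore
\[
\mathbf m_j+(p_j/r)\,\mathbf x_j+G_\iota(p_j/r)\,\mathbf y_j,
\]
with deterministic vectors $\mathbf m_j,\mathbf x_j,\mathbf y_j$ that do not depend on $\iota$. They satisfy
\[
|\mathbf x_j|^2=r^2\sum_{t_i\in W_j}g_j(t_i)^2\le Cc_3^2\log n,\qquad
|\mathbf y_j|^2\le\frac{Cr^{2\beta+2}}\Delta=o(n^{-\kappa/3}).
\]
For even $j$, we have $G_\iota(p_j/r)=0$, so the two laws on $W_j$ agree. For odd $j$ and small enough $c_3$, Lemmas~\ref{lem:mixture} and~\ref{lem:mask} show that they are at most $3n^{-2}$ apart in total variation. The at most $n$ intervals carry independent data. So the two laws of the whole sample are $o(1)$ apart, and $\Rpt\ge cr^{2\beta}$.
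\end{proof}

\section{The Snake Model in the Plane}\label{sec:plane}

A planar solution crosses a transversal segment in monotone order, so its passes cannot be shuffled as in the last proof. Their timing can still be random.

\subsection{Result}

\begin{theorem}\label{thm:plane}
In the model of section~\ref{sec:lowermodel}, let $d=2$ and assume \textsc{Step} and \textsc{Length}.
\begin{enumerate}
\item If $T\ge C\delta^{-1-\beta/2}$ for a large enough $C$, then $\Rpt\ge c\,(\Delta/\log n)^\beta$.
\item If $\delta\le n^{-1/2}\Delta^{5\beta+10}$, then $\Rsup\le C(\Delta/\log n)^\beta$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the condition of (i), Theorem~\ref{thm:upper} is sharp up to a factor $(\log n)^{2\beta}$. Now let $\delta=n^{-\gamma}$ with $\frac12<\gamma<1$, and $\Delta=n^{-\kappa}$ with small $\kappa$. Then (ii) applies. So Corollary~\ref{cor:minimax} is false for $d=2$ and every $\beta\ge1$. If $\beta<2$, we can also take $\gamma<2/(2+\beta)$. Then both parts apply, and $\Rpt\asymp\Rsup\asymp(\Delta/\log n)^\beta$.
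\end{remark}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(i)]
We use section~\ref{sec:reductions} and the objects $\mathcal M$, $\omega$ and $J=Q$ of section~\ref{sec:covering}. With a small constant $c_3$, set
\[
M:=\lceil15/\kappa\rceil,\quad K:=\lceil\log n\rceil,\quad K':=K+M^2,\quad r:=c_3\sqrt{\Delta/\log n},\quad R:=K'r.
\]
Then $R^2\le4c_3^2\Delta\log n$. By Theorem~\ref{thm:lower}(i), we may assume $\delta\le r$, so that $J\ge n^{\kappa/2}$.

\medskip\noindent\textbf{Delaying the solution.} Set $w:=J^{-\beta/(4\ell-2)}\ge1/J$ and $\epsilon:=w^{2\ell}$. Then
\begin{equation}\label{eq:weps}
w/\epsilon=J^{\beta/2},\qquad\epsilon^2/w\le J^{-\beta},\qquad Jw\epsilon\le J^{-c},
\end{equation}
the last because $\beta(2\ell+1)>4\ell-2$. Fix a smooth $V\colon\T\to[0,1]$ that equals $1$ on $[0,2]$, equals $(s-5)^{2\ell}$ near $5$, and is positive elsewhere. Replace \eqref{eq:f0} by $v(s)(e_1+b(s)\omega)$ with $v:=\epsilon+(1-\epsilon)V$. Let $\bar u$ be the solution started at $0$. Each revolution takes time at most $Cw/\epsilon$. So Lemma~\ref{lem:covering} holds with $CJ^{1+\beta/2}$ in place of $CJ$.

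Given $p_0,\dots,p_J\in[0,R]$ with $p_0=p_J=0$, divide the field by
\[
1+\frac{v(s)}w\,b\Bigl(\frac{s-5}w\Bigr)\sum_{j=1}^J(p_j-p_{j-1})\chi(Jz-j).
\]
For $|s-5|\le3w$, we have $v\asymp\epsilon$ and $|v^{(k)}|\le C\epsilon w^{-k}$. So, for $k\le\lceil\beta\rceil$, the $k$-th derivatives of the field change by at most $C(\epsilon^2/w)J^k\le CJ^{k-\beta}$. Hence the norm $\|\cdot\|_\beta$ stays bounded. The crossing of $(5+w,5+2w)$ before pass $j$ takes the additional time $p_j-p_{j-1}$. So the new solution is $\bar u(t-p(t))$, where $p(t)\in[0,R]$, and $p(t)=p_j$ between this crossing and the next. In particular, \textsc{Cover} holds with $\delta/2$.

\medskip\noindent\textbf{The priors.} Under prior $\iota\in\{0,1\}$, let the $p_j/r$, $0<j<J$, be independent and binomial with parameters $K'$ and $\frac12$, conditioned to have the parity of $\iota$. These two laws have equal moments of order $k<K'$, since $\sum_l(-1)^l\binom{K'}l l^k=0$. With $\phi(x):=\chi(x_1-\frac12)\chi(x_2-\frac12)$, deform the field by
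\[
\Theta_\iota(x):=(-1)^\iota c\,r^{\beta+1}\phi(x)\sin\bigl(\pi(x_1-\tfrac12)/r\bigr)e_1.
\]
By \eqref{eq:deform}, the two values at $x_*=(\frac12,\frac12)$ are deterministic and differ by at least $cr^\beta$.

\medskip\noindent\textbf{The law of the data.} Cut $[0,T]$ at the first $J$ times at which $\bar u$ has $s=5$. Let $W_j$ be the piece that contains pass $j$. On $W_j$, we have $p(t)=p_j$ except during the first $Cw/\epsilon$ time units, when $|\bar u(t-p(t))-\bar u(t-p_j)|\le C\epsilon R$. So replacing $p(t)$ by $p_j$ moves the vector of all means by a squared distance of at most $CJw\epsilon R^2/\Delta$. This is $o(1)$ by \eqref{eq:weps}.

After this replacement, the pieces carry independent data, and the laws on $W_0$ and $W_J$ do not depend on $\iota$. Let $0<j<J$. If $t\in W_j$ and $\bar u(t-p_j)\in[0,1]^2$, then its first coordinate is $t-p_j-t_j^\circ$. So the parity of $p_j/r$ cancels the sign $(-1)^\iota$. Under both priors, the vector of means on $W_j$ is thus $\mathbf m_j(p_j)$, where
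\[
\mathbf m_j(p):=\Bigl(\bar u(t_i-p)+c\,r^{\beta+1}\phi(\bar u(t_i-p))\sin\bigl(\pi(t_i-t_j^\circ-\tfrac12)/r\bigr)e_1\Bigr)_{t_i\in W_j}.
\]
The field of $\bar u$ has bounded derivatives of each order. So, for $1\le k\le M+1$ and $p\in[0,R]$,
\[
|\mathbf m_j^{(k)}(p)|^2\le C\sum_{t_i\in W_j}|\dot{\bar u}(t_i-p)|^2\le C/\Delta.
\]
Here we used \ref{F3}, and that the speed and the length of a revolution are bounded.

Expand $\mathbf m_j(p_j)$ at $0$ up to order $M$. The remainder has squared norm at most $CR^{2M+2}/\Delta=o(n^{-4})$ and may be dropped. Let $\mathbf x$ be the linear term and $\mathbf y$ the sum of the terms of order $2$ to $M$. Then $|\mathbf x|^2\le Cc_3^2\log n$ and $|\mathbf y|^2\le CR^4/\Delta=o(n^{-\kappa/3})$. For $k<K$ and $l<M$, the tensor $\mathbf x^{\otimes k}\otimes\mathbf y^{\otimes l}$ is a polynomial in $p_j$ of degree less than $K'$. So Lemma~\ref{lem:mixture} applies to each of the at most $n$ pieces. The laws of the data are $o(1)$ apart, and $\Rpt\ge cr^{2\beta}$.
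\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(ii)]
Set $\eta:=\sqrt{\Delta/\log n}$ and note that $\Delta=o(\eta)$. Let $u:=U(f,0,\cdot)$ and $u_i:=u(t_i)$. Let $v_i$ be the derivative at $t_i$ of the polynomial that interpolates $u$ at $t_i,\dots,t_{i+\ell+1}$. By \ref{F1} and \ref{F3},
\[
|v_i-f(u_i)|\le C\min\bigl(\Delta^\beta,\Delta|f(u_i)|\bigr).
\]
Let $\Phi$ be the average of the maps $U(f,\cdot,k\Delta)$ over $\ell+2\le k\le\tau/\Delta$. Let $Z_i$ be the corresponding average of the $Y_{i+k}$. Fix a Schwartz function $\mathcal K\ge0$ on $\R^2$ that is positive on $\ball(0,3)$ and whose Fourier transform has support in $\ball(0,b_0)$, for a small constant $b_0$.

A \emph{probe} is a pair $(I,a)$ of an interval $I$ of indices $i$ with $t_i\le T-\frac12$ and a point $a\in\eta\Z^2\cap[-1,2]^2$. For a function $P$ of two arguments in $\R^2$, set
\[
W(P):=\sum_{i\in I}\mathcal K\Bigl(\frac{\Phi(u_i)-a}\eta\Bigr)|v_i|^4\,P(u_i,v_i).
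\]
If $W(1)>0$, let $\nu$ be the probability measure on the states $u_i$ with masses proportional to the summands of $W(1)$. Probes will take the place of the groups of section~\ref{sec:esti}.

\medskip\noindent\textbf{Estimating $W(P)$.} Let $P(y,v)$ be a monomial in $y$ of degree at most $2\ell$, or a coordinate of $v$. The noise in $Z_i/\eta$ is Gaussian with covariance $\sigma_n^2I_2$, where $\sigma_n^2\le C\log n$. Define $\tilde{\mathcal K}$ by multiplying the Fourier transform of $\mathcal K$ by $e^{\sigma_n^2|\xi|^2/2}$. Then $\tilde{\mathcal K}((Z_i-a)/\eta)$ is unbiased for the first factor of the $i$-th summand. For small $b_0$, the multiplier is at most $n^{\kappa/2}$ on the support, and its derivatives cost only powers of $\log n$. So $|\tilde{\mathcal K}(y)|\le C(k)\Delta^{-1}(1+|y|)^{-k}$ for all $k$.

The factor $|v_i|^4P(u_i,v_i)$ is a polynomial in $u_i,\dots,u_{i+\ell+1}$ of bounded degree with coefficients $O(\Delta^{-5})$. Hermite polynomials in $Y_i,\dots,Y_{i+\ell+1}$ give an unbiased estimate of it, which is independent of $Z_i$. Multiply the two estimates and sum over $I$ to obtain $\hat W(P)$.

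The decay of $\tilde{\mathcal K}$ and \ref{F2} compensate the polynomial growth in $u_i$. So each summand has $L^p$-norm at most $C(p)\Delta^{-6}$. Summands in the same residue class modulo $\lceil1/\Delta\rceil$ are independent. By the Marcinkiewicz--Zygmund inequality, $\hat W(P)-W(P)$ has $L^p$-norm at most $C(p)\sqrt n\,\Delta^{-13/2}$. There are at most $Cn^4$ pairs of a probe and a $P$. Take $p$ large and use \textsc{Step}. Outside an event of probability at most $n^{-2\beta}\le\eta^{2\beta}$, all these pairs satisfy
\begin{equation}\label{eq:good}
|\hat W(P)-W(P)|\le\mathcal E:=\sqrt n\,\Delta^{-7}.
\end{equation}
We extend $\hat W$ linearly and assume \eqref{eq:good} from now on.

\medskip\noindent\textbf{The estimator.} A probe is \emph{admissible} at $x\in[0,1]^2$ if
\[
\hat W(1)\ge\mathcal E\eta^{-2\ell-1}\qquad\text{and}\qquad\hat W(|y-x|^{2\ell})\le(A\eta)^{2\ell}\,\hat W(1).
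\]
Set $\hat\Psi:=\hat W(\psi(y))/\hat W(1)$ and $\hat F:=\hat W(v)/\hat W(1)$. If there are weights on the admissible probes that satisfy \eqref{eq:weights}, define $\hat f(x)$ from them as in section~\ref{sec:esti}. Otherwise, set $\hat f(x):=0$. The constants $A,B$ are chosen below.

By \eqref{eq:good}, an admissible probe satisfies $\int|y-x|^{2\ell}\,\mathrm d\nu\le C\eta^{2\ell}$, and consequently
\begin{equation}\label{eq:probe}
\Bigl|\hat\Psi-\int\psi\,\mathrm d\nu\Bigr|\le C\eta^{2\ell+1},\qquad\Bigl|\hat F-\int f\,\mathrm d\nu\Bigr|\le C\eta^\beta.
\end{equation}
As $2\ell\ge\beta$, Lemma~\ref{lem:reproduce}(i) bounds the error by $C\eta^\beta$ whenever weights exist. It remains to show that weights exist or $|f(x)|\le C\eta^\beta$.

\medskip\noindent\textbf{Existence of probes.} Let $y_0\in[0,1]^2$. Let $S$ be the maximum of $|f|$ on $\ball(y_0,\eta)\cap[0,1]^2$, attained at $y_1$, and set $\bar S:=\max(S,\eta^\beta)$. The Taylor polynomial of $f$ at $y_0$ of degree $\lceil\beta\rceil-1$ is bounded by $C\bar S$ on a quarter of this ball. So its coefficients in the variable $(y-y_0)/\eta$ are $O(\bar S)$. Adding the remainder, we obtain, for all $k\ge1$,
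\begin{equation}\label{eq:growth}
|f|\le Ck^\beta\bar S\quad\text{and}\quad\mathrm{Lip}(f)\le Ck^{\beta-1}\bar S/\eta\qquad\text{on }\ball(y_0,k\eta).
\end{equation}
We claim that if $S\ge\eta^\beta$, then some probe satisfies
\begin{equation}\label{eq:claim}
W(1)\ge2\mathcal E\eta^{-2\ell-1},\qquad\int|y-y_0|^{2\ell}\,\mathrm d\nu\le(C_1\eta)^{2\ell},
\end{equation}
with a constant $C_1\ge1$ that does not depend on $A$ or $B$.

By \eqref{eq:growth}, $|f-f(y_1)|\le S/2$ on $\ball(y_1,2c'\eta)$ for a constant $c'\le\frac12$. Let $\Sigma$ be the diameter of $\ball(y_1,c'\eta)$ orthogonal to $f(y_1)$. Use the packing argument of Lemma~\ref{lem:groups} with the speed bound $3S/2$. It shows that $u$ spends time at least $c\eta^2/(\delta S)$ in $\ball(y_1,c'\eta/5)$. By Lemma~\ref{lem:box}, each such time is within $\eta/S$ of a crossing of $\Sigma$. As $\eta^2/\delta\to\infty$, there are $N+1$ crossings in $[\Delta,T-\frac12]$ with $N\ge c\eta/\delta$.

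Let $I$ consist of the indices between the first and the last of these crossings. Let $a$ be a grid point closest to $\Phi(y_1)$. After each crossing, $u$ stays in $\ball(y_1,2c'\eta)$ for time at least $c\eta/S$ without crossing again. There, $|v_i|\ge S/4$ and $|\Phi(u_i)-a|\le3\eta$. Hence
\[
W(1)\ge cN\eta S^3/\Delta\ge c\Delta^{3\beta+1}/\delta.
\]
With the assumption on $\delta$, this gives the first part of \eqref{eq:claim}. On the other hand, \ref{F3}, \eqref{eq:growth} and Lemma~\ref{lem:loop} give, for $k\ge1$,
\[
\sum_{i\in I}|v_i|^4\,\mathbf 1\{|u_i-y_0|\le k\eta\}\le\frac C\Delta\int|f(u)|^4\,\mathbf 1\{|u-y_0|\le2k\eta\}\,\mathrm dt\le Ck^{3\beta+1}\frac{N\eta S^3}\Delta,
\]
where the integral runs from the first to the last crossing. By \ref{F2} and the decay of $\mathcal K$, the $\nu$-mass of $\{(k-1)\eta\le|y-y_0|\le k\eta\}$ is therefore at most $Ck^{-2\ell-2}$. Summing over integers $k$ proves the claim.

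\medskip\noindent\textbf{Conclusion.} Take $A_0$, $B$ and the nodes $y_\alpha$ for $x$ from Lemma~\ref{lem:reproduce}(ii), with the constant $C_1$ of \eqref{eq:claim}. Set $A:=2(\ell A_0+C_1)$. If $S<\eta^\beta$ at one of the nodes, then $|f(x)|\le C\eta^\beta$ by \eqref{eq:growth}. Otherwise, \eqref{eq:claim} provides a probe for each node. These probes are admissible by \eqref{eq:good}, and weights exist by \eqref{eq:probe} and Lemma~\ref{lem:reproduce}(ii).
\end{proof}

\section{Extensions}\label{sec:ext}

For $d\ge3$, \textsc{Step} excludes no regime in which a polynomial rate is possible. Suppose that $\Delta=n^{-o(1)}$, and fix $\kappa\in(0,1)$. Refining the time grid to a step $\Delta/k\asymp n^{-\kappa}$ with an integer $k$ can only decrease the risk, and the refined design satisfies \textsc{Step} with $\kappa/3$. Under \textsc{Length}, Theorem~\ref{thm:lower}(ii) then gives $\Rpt\ge cn^{-\kappa\beta}$. Since $\kappa$ is arbitrary, the risk is $n^{-o(1)}$. We have not determined its exact order in this regime.

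For $d=2$ and $\delta=o((\Delta\log n)^{\beta+1})$, our results leave a gap. It is at most logarithmic if $T\ge C\delta^{-1-\beta/2}$. For shorter trajectories, we do not know whether a polynomial improvement over $\Delta^\beta$ is possible. Finally, the estimator of section~\ref{sec:esti} adapts to $\delta$, but it uses $\beta$, $L$ and $\sigma$.

\appendix

\section{Polynomial Reproduction}

\begin{lemma}\label{lem:reproduce}
Let $x\in[0,1]^d$.
\begin{enumerate}
\item Let $f\in\F$. Let finitely many probability measures $\nu_I$ and vectors $\hat\Psi_I$ satisfy $\int|y-x|^\beta\,\mathrm d\nu_I\le D^\beta$ and $|\hat\Psi_I-\int\psi\,\mathrm d\nu_I|\le\epsilon$. Then \eqref{eq:weights} implies
\[
\Bigl|\sum_Iw_I\int f\,\mathrm d\nu_I-f(x)\Bigr|\le CB(D^\beta+\epsilon).
\]
\item For each $C_1\ge1$, there are $A_0,B\ge1$ and $c_0\in(0,1]$, depending only on $C_1,d,\ell$, with the following property. For $0<\eta\le c_0$, there are nodes $y_\alpha\in[0,1]^d\cap\ball(x,\ell A_0\eta)$, indexed by the multi-indices of order at most $\ell$, such that \eqref{eq:weights} is solvable for any vectors $\hat\Psi_\alpha$ that satisfy, for some probability measures $\nu_\alpha$,
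\[
\int|y-y_\alpha|^\ell\,\mathrm d\nu_\alpha\le(C_1\eta)^\ell,\qquad\Bigl|\hat\Psi_\alpha-\int\psi\,\mathrm d\nu_\alpha\Bigr|\le c_0\eta^\ell.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Taylor's theorem, there is a matrix $G$ of norm at most $C$ with $|f(y)-G\psi(y)|\le C|y-x|^\beta$ for all $y$. So $\int f\,\mathrm d\nu_I=G\hat\Psi_I+O(D^\beta+\epsilon)$. Moreover, $\sum_Iw_IG\hat\Psi_I=G\psi(x)=f(x)$.

(ii) Let $O$ be the diagonal matrix with $O_{kk}=1$ if $x_k\le\frac12$ and $O_{kk}=-1$ otherwise. Set $y_\alpha:=x+A_0\eta\,O\alpha$. These points lie in $[0,1]^d$ if $\ell A_0c_0\le\frac12$. Let $S(y):=O(y-x)/(A_0\eta)$. There is an invertible matrix $R$ of norm at most $C\eta^{-\ell}$ with $\psi(S(y))=R\psi(y)$. We have
\[
|\psi(S(y))-\psi(\alpha)|\le C\bigl(|S(y)-\alpha|+|S(y)-\alpha|^\ell\bigr).
\]
For $A_0\ge C_1$, it follows that $|R\hat\Psi_\alpha-\psi(\alpha)|\le C(C_1/A_0+c_0)$, with $C$ depending only on $d,\ell$.

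The vectors $\psi(\alpha)$ form a basis, because the values of the polynomials $\prod_k\binom{y_k}{\alpha'_k}$ at the points $\alpha$ form a unitriangular matrix. Choose $A_0$ large and then $c_0$ small. Then the $R\hat\Psi_\alpha$ form a basis in which $\psi(0)=R\psi(x)$ has bounded coefficients. These coefficients are the weights.
\end{proof}

\section{Moment Matching}

The first lemma is a version of the usual $\chi^2$-bound for Gaussian mixtures with equal moments; compare \cite{LNS99,WBCL08}.

\begin{lemma}\label{lem:mixture}
Let $M=\lceil15/\kappa\rceil$. For each $c_1>0$, there is $c_2>0$, depending only on $c_1$ and $\sigma$, with the following property. Let $K\ge c_1\log n$ be an integer. Let $\pi_0,\pi_1$ be laws of pairs $(\mathbf x,\mathbf y)\in\R^N\times\R^N$ with $|\mathbf x|^2\le c_2\log n$ and $|\mathbf y|^2\le\frac12\sigma^2n^{-\kappa/3}$. Assume that the expectations of $\mathbf x^{\otimes k}\otimes\mathbf y^{\otimes l}$ agree for $0\le k<K$ and $0\le l<M$. Let $\xi\sim\mathcal N(0,\sigma^2I_N)$ be independent of $(\mathbf x,\mathbf y)$. Then the two laws of $\mathbf x+\mathbf y+\xi$ are at most $3n^{-2}$ apart in total variation.
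\end{lemma}

\begin{proof}
It suffices to compare the laws of $(\mathbf x+\xi_1,\mathbf y+\xi_2)$ with independent $\xi_1,\xi_2\sim\mathcal N(0,\frac12\sigma^2I_N)$. Let $q_0,q_1$ be their densities with respect to the law $P$ of $(\xi_1,\xi_2)$. Set $\pi:=\pi_0-\pi_1$, $a:=2c_2\sigma^{-2}\log n$ and $a':=n^{-\kappa/3}$. A Gaussian integral gives
\begin{align*}
\int(q_0-q_1)^2\,\mathrm dP
&=\iint\exp\Bigl(\frac2{\sigma^2}\bigl(\langle\mathbf x,\mathbf x'\rangle+\langle\mathbf y,\mathbf y'\rangle\bigr)\Bigr)\,\mathrm d\pi\,\mathrm d\pi\\
&=\sum_{k,l\ge0}\frac{(2/\sigma^2)^{k+l}}{k!\,l!}\Bigl|\int\mathbf x^{\otimes k}\otimes\mathbf y^{\otimes l}\,\mathrm d\pi\Bigr|^2
\le4e^{a+a'}\Bigl(\frac{a^K}{K!}+(a')^M\Bigr).
\end{align*}
For small $c_2$, we have $a\le\log n$ and $a^K/K!\le(ea/K)^K\le n^{-5}$. Also $(a')^M\le n^{-5}$. By the Cauchy--Schwarz inequality, the squared total variation distance is at most $2en^{-4}$.
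\end{proof}

\begin{lemma}\label{lem:mask}
For each integer $M\ge1$, there is $C=C(M,\beta)$ with the following property. For every integer $K\ge1$, there are smooth functions $G_0,G_1\colon\R\to[0,1]$ with support in $(0,1)$ and probability measures $\mu_0,\mu_1$ on $[0,1]$ such that
\begin{enumerate}
\item $\|G_\iota\|_{\beta+1}\le C$, $G_\iota(\frac14)=\iota$, and $\mu_\iota\ge C^{-K}\,\mathrm{Leb}$ on $[0,1]$, for $\iota\in\{0,1\}$;
\item $\int z^kG_0(z)^l\,\mathrm d\mu_0=\int z^kG_1(z)^l\,\mathrm d\mu_1$ for $0\le k<K$ and $0\le l<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $w:=1/(2KM)$. For $0\le k<K$ and $0\le l<M$, set $z_{k,l}:=\frac12+(kM+l+\frac12)w$ and $a_l:=lw^{\beta+1}$. Define
\[
G_0(z):=\sum_{k,l}a_l\,\chi\Bigl(\frac{z-z_{k,l}}w\Bigr),\qquad G_1(z):=G_0(z)+\chi\bigl(2z-\tfrac12\bigr).
\]
All bumps have disjoint supports. So the claims on $G_\iota$ in (i) hold, and $G_0(z_{k,l})=G_1(z_{k,l})=a_l$.

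Let $L_l$ be the Lagrange polynomials for the nodes $(a_l)_l$. For each $l$, let $L_{k,l}$ be those for the nodes $(z_{k,l})_k$, which have spacing $1/(2K)$. On $[0,1]$,
\[
|L_l|\le(2KM)^{(\beta+1)M},\qquad\sum_k|L_{k,l}|\le\sum_k\frac{(2K)^{K-1}}{k!\,(K-1-k)!}\le(4e)^K.
\]
So the signed measure $\nu$ that gives $z_{k,l}$ the mass
\[
\int_0^1L_{k,l}(z)\bigl(L_l(G_1(z))-L_l(G_0(z))\bigr)\,\mathrm dz
\]
has total variation at most $C^K$. Let $P(z,a)$ be a polynomial of degree less than $K$ in $z$ and less than $M$ in $a$. Interpolating first in $a$ and then in $z$ gives $P(z,a)=\sum_{k,l}L_l(a)L_{k,l}(z)P(z_{k,l},a_l)$. Therefore
\[
\int_0^1\bigl(P(z,G_1(z))-P(z,G_0(z))\bigr)\,\mathrm dz=\int P(z,G_0(z))\,\mathrm d\nu.
\]
Taking $P=1$ shows that the positive and negative parts $\nu^+,\nu^-$ have the same mass $m_0$. Set $\mu_0:=(\mathrm{Leb}+\nu^+)/(1+m_0)$ and $\mu_1:=(\mathrm{Leb}+\nu^-)/(1+m_0)$. These measures satisfy (i). Since $G_0=G_1$ on the support of $\nu$, the last display gives (ii).
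\end{proof}

\section{Planar Flows}

Let $f\colon\R^2\to\R^2$ be Lipschitz continuous, and let $u$ solve $\dot u=f(u)$ on $\R$. A \emph{transversal} is a closed line segment on which the normal component of $f$ does not vanish.

\begin{lemma}\label{lem:box}
Let $S:=|f(x)|>0$ and $|f-f(x)|\le S/2$ on $\ball(x,\epsilon)$. Then the diameter of this ball orthogonal to $f(x)$ is a transversal. If $u(t)\in\ball(x,\epsilon/5)$, then $u$ meets this transversal within time $\epsilon/S$ of $t$.
\end{lemma}

\begin{proof}
In the ball, the speed is at most $3S/2$, and the velocity component along $f(x)$ is at least $S/2$. So within time $2\epsilon/(5S)$, forward or backward, $u$ stays in the ball and moves at least $\epsilon/5$ along $f(x)$.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $t_0<t_1$ be consecutive times at which $u$ meets a transversal $\Sigma$. Assume $|f|\le S$ and $\mathrm{Lip}(f)\le S/\varrho$ on $\ball(y,2\varrho)$. Then, with an absolute constant $C$,
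\[
\int_{t_0}^{t_1}|f(u(t))|^4\,\mathbf 1\{u(t)\in\ball(y,\varrho)\}\,\mathrm dt\le C\varrho S^3.
\]
\end{lemma}

\begin{proof}
We first show that $u$ meets any transversal $\Sigma'$ at most twice during $(t_0,t_1)$. The arc $u([t_0,t_1])$ and the part $\Sigma_0$ of $\Sigma$ between its endpoints form a Jordan curve. The open arc always crosses $\Sigma'$ in the same direction. So, with a suitable orientation, $\Sigma'$ passes from the inside of the curve to the outside at each of these points. Between two of them, $\Sigma'$ must therefore meet $\Sigma_0$. But $\Sigma'\cap\Sigma_0$ is connected and contains no point of the open arc. So there are at most two such points.

By rescaling space and time, we may assume $\varrho=S=1$. Let $x\in\ball(y,1)$ with $f(x)\ne0$. Lemma~\ref{lem:box} applies with $\epsilon=|f(x)|/2$. With the first step, it shows that $u$ spends time at most $3$ in $\ball(x,|f(x)|/10)$ during $[t_0,t_1]$. The set $\{x\in\ball(y,1)\mid2^{-k-1}<|f(x)|\le2^{-k}\}$ is covered by $C4^k$ such balls. So the integral is at most $C\sum_{k\ge0}4^k16^{-k}$.
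\end{proof}

\end{document}
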